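\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The genus of $J$-holomorphic curves in an arbitrary class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Zhang bounded the total genus of a connected $J$-holomorphic subvariety of an almost complex $4$-manifold when its class is $J$-nef. We prove a genus bound that holds in every class. It counts both components and cycles with multiplicity, and all of its terms are optimal. From it we obtain the exact thresholds to which nefness can be relaxed in the theorem of Li and Zhang. We also decide when their stronger, weighted bound holds in a nef class, and classify its cases of equality. For a nef class of genus zero this lists the configurations of every dimension. The method is to complete the weighted graph of a subvariety to the graph of a degenerate fibre.
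\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Fix a closed $4$-manifold $M$ and an almost complex structure $J$ on it, with canonical class $K_J$. A taming form is assumed only where we say so. Our subject is the control that a homology class exerts over the reducible and non-reduced curves representing it.

\begin{definition}
An \emph{irreducible subvariety} $C$ is the image of a $J$-holomorphic map from a closed connected Riemann surface which is an embedding away from finitely many points. We write $e_C$ for the homology class of this map. A \emph{subvariety}, in the sense of Taubes \cite{T1}, is a finite nonempty set $\Theta=\{(C_i,m_i)\}$ of distinct irreducible subvarieties with positive integer multiplicities. Its class is $e=\sum m_ie_i$, where $e_i=e_{C_i}$. It is \emph{connected} if $\bigcup C_i$ is.
\end{definition}

The $J$-genus of a class and the total genus of a subvariety are
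\[
g_J(e)=1+\tfrac12(e\cdot e+K_J\cdot e),\qquad t(\Theta)=\sum_i g_J(e_i).
\]
Li and Zhang posed the following problem \cite[Question 1.3]{LZ}.

\begin{question}\label{question}
Which conditions on a class $e$ with $g_J(e)\ge0$ ensure that all its connected subvarieties satisfy
\begin{equation}\label{weak}
g_J(e)\ge t(\Theta)\,?
\end{equation}
\end{question}

Their main result \cite[Theorem 1.4]{LZ} is that it suffices for $e$ to be \emph{$J$-nef}, that is, to have $e\cdot e_C\geq 0$ for every irreducible $C$. They also obtain
\begin{equation}\label{strong}
g_J(e)\ge\sum_i m_i\,g_J(e_i),
\end{equation}
but only under an extra condition on the graphs met in the course of their proof \cite[\S3.5.2]{LZ}. Without nefness \eqref{weak} can fail, even for an exceptional class on a rational surface \cite{Z}.

We give a bound that assumes nothing about the class. The \emph{graph} $G$ of $\Theta$ has a vertex for each $C_i$, and $e_i\cdot e_j$ edges between the vertices $i\neq j$. Let $G_k$ be the subgraph induced on the vertices with $m_i\ge k$, and let $\mu$ be the greatest common divisor of the $m_i$. For integers $m\ge1$ and $w$ put
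\[
\delta(m,w)=\tfrac12\big((m-1)(w-1)+\gcd(m,w)-1\big),
\]
with $\gcd(m,0)=m$. For $w\ge1$ this is the delta invariant of the singularity $x^m=y^w$. It is non-negative for $w\ge0$, and it vanishes if $w=0$ or $m=1$.

\begin{theorem}\label{main}
Every connected subvariety $\Theta$, in any class $e$, satisfies
\begin{equation}\label{mainbound}
g_J(e)\ \ge\ 1-\mu+\sum_i\Big(m_i\,g_J(e_i)+\delta(m_i,\,e\cdot e_i)\Big)+\sum_{k\ge1}b_1(G_k).
\end{equation}
\end{theorem}

The inequality comes from an exact formula, Theorem \ref{formula}. None of its terms can be improved: by Theorem \ref{optimal}, equality is attained for any prescribed multiplicities, genera, numbers $e\cdot e_i$ and Betti numbers $b_1(G_k)$, once we allow auxiliary rational components that contribute zero to the first sum.

A first consequence is that nefness is needed in \eqref{weak} only along rational curves. Call a class \emph{primitive} if it is not divisible by any integer greater than $1$.

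\begin{theorem}\label{threshold}
Let $g_J(e)\ge0$. Suppose that for every irreducible subvariety $C$, with $g=g_J(e_C)$,
\[
e\cdot e_C\ \ge\
\begin{cases}
0&\text{if } g=0,\\
1-2g&\text{if } g\ge1 \text{ and $e$ is primitive},\\
2-2g&\text{if } g\ge1 \text{ and $e$ is not primitive}.
\end{cases}
\]
Then $g_J(e)\ge t(\Theta)+b_1(G)$ for every connected subvariety $\Theta$ in the class $e$.
\end{theorem}

This contains \cite[Theorem 1.4]{LZ}. The three thresholds are sharp for \eqref{weak}, already on projective surfaces (Example \ref{sharp}). So Theorem \ref{threshold} is the best answer to Question \ref{question} in terms of lower bounds for $e\cdot e_C$ depending on the genus of $C$.

For nef classes we settle \eqref{strong} completely. In the next two statements $G$ records multiplicities and self-intersection numbers, but not genera. A \emph{blow-up} of $G$ is the move that models a total transform (Definition \ref{blowup}), and an iterated blow-up may have no steps.

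\begin{theorem}\label{nef}
Let $\Theta$ be a connected subvariety in a $J$-nef class $e$.
\begin{itemize}
\item If $e\cdot e>0$ or $\mu=1$, then
\[
g_J(e)\ge\sum_i m_i\,g_J(e_i)+\sum_{k\ge1}b_1(G_k).
\]
\item If $e\cdot e=0$ and $\mu>1$, then \eqref{strong} fails exactly when $G$ is an iterated blow-up of a single vertex.
\end{itemize}
\end{theorem}

Equality in \eqref{strong} is described by four kinds of graph. A \emph{double line} is one vertex of multiplicity $2$ and self-intersection $1$. A \emph{toothed tree} is a tree in which every vertex of multiplicity greater than $1$ is a leaf of self-intersection $0$ adjacent to a vertex of multiplicity $1$. Two special toothed trees are the \emph{line pair}, two adjacent vertices of multiplicity $1$ and self-intersection $1$, and the \emph{comb}, a vertex of multiplicity $1$ joined to any number (possibly zero) of leaves of self-intersection $0$.

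\begin{theorem}\label{equality}
Let $\Theta$ be a connected subvariety in a $J$-nef class $e$, with $e\cdot e>0$ or $\mu=1$. Equality holds in \eqref{strong} if and only if $G$ is an iterated blow-up of a double line or of a toothed tree. If $b^+(M)=1$, the toothed tree can be taken to be a line pair or a comb.
\end{theorem}

In genus zero, Li and Zhang showed that $G$ is a tree of smooth rational curves, and they classified the configurations of codimension one when $b^+(M)=1$ \cite[Theorems 1.5 and 4.23]{LZ}. Theorem \ref{equality} covers all codimensions.

\begin{cor}\label{rational}
Let $e$ be $J$-nef with $g_J(e)=0$. The graph of a connected subvariety in the class $e$ is an iterated blow-up of a double line or of a toothed tree. If $J$ is tamed, the graph of every subvariety in the class $e$ is an iterated blow-up of a double line, a line pair or a comb. All graphs of these last three types occur on rational surfaces.
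\end{cor}

The proofs borrow from the theory of numerically connected divisors and of degenerate fibres. These sources, and the special cases that they already cover, are discussed in \S\ref{remarks}.

\section{Subvarieties and weighted graphs}

\subsection{Irreducible subvarieties}

The main inequality uses only the following facts about $J$-holomorphic curves \cite{McD,MW}.

\begin{lemma}\label{basic}
Distinct irreducible subvarieties $C,C'$ have $e_C\cdot e_{C'}\ge0$, with equality exactly when they are disjoint. Every irreducible $C$ has $g_J(e_C)\ge0$, with equality exactly when $C$ is a smooth rational curve.
\end{lemma}

So $\Theta$ is connected if and only if its graph is. Moreover, the class $e$ of $\Theta$ pairs non-negatively with every irreducible subvariety that is not a component of $\Theta$. In particular $e$ is $J$-nef if and only if all $e\cdot e_i\ge0$.

\subsection{Configurations}

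\subsubsection{Notation}
We shall enlarge graphs in ways that need not be realized in $M$, so we define them abstractly.

\begin{definition}
A \emph{weighted graph} $G$ is a finite connected graph with a positive integer $m_i$ at each vertex $i$. Multiple edges are allowed, but no edge joins a vertex to itself. With $a_{ij}$ the number of edges between $i$ and $j$, set
\[
d_i=\sum_{j\ne i}a_{ij},\qquad r_i=\sum_{j\ne i}a_{ij}m_j,\qquad \beta(G)=\sum_{k\ge1}b_1(G_k).
\]
Here $G_k$, and also $\mu$, are defined as in the introduction. A vertex is \emph{multiple} if $m_i>1$, and \emph{balanced} if $m_i$ divides $r_i$. A \emph{configuration} is a weighted graph with a further integer $s_i$, the self-intersection, at each vertex.
\end{definition}

Given a configuration, take the free abelian group with a generator $v_i$ for each vertex. Define a symmetric bilinear form and a linear form $K$ on it by
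\[
v_i\cdot v_i=s_i,\qquad v_i\cdot v_j=a_{ij}\ \ (i\neq j),\qquad K\cdot v_i=-2-s_i.
\]
The function $p(x)=1+\frac12(x\cdot x+K\cdot x)$ satisfies $p(v_i)=0$ and
\begin{equation}\label{sum}
p(x+y)=p(x)+p(y)+x\cdot y-1,
\end{equation}
so it takes integer values. A nonzero element with non-negative coefficients is called \emph{effective}. We put
\[
v=\sum_i m_iv_i,\qquad w_i=v\cdot v_i=m_is_i+r_i,\qquad p(G)=p(v).
\]

A connected subvariety gives a configuration with $s_i=e_i\cdot e_i$, and then $w_i=e\cdot e_i$. Write $g_i=g_J(e_i)$. Since $K_J\cdot e_i=2g_i+K\cdot v_i$,
\begin{equation}\label{split}
g_J(e)=\sum_i m_ig_i+p(G).
\end{equation}
Thus the genera of the components play no further role, and our task is to understand $p(G)$.

\subsubsection{Eliminating the self-intersections}

\begin{lemma}\label{euler}
For every configuration,
\[
2p(G)-2=\sum_i m_i(d_i-2)+\sum_i(m_i-1)w_i.
\]
\end{lemma}

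\begin{proof}
We have $v\cdot v=\sum m_iw_i$ and $K\cdot v=-2\sum m_i-\sum m_is_i$. Also $\sum m_is_i=\sum w_i-\sum r_i$, and $\sum r_i=\sum m_id_i$. Substitute these in $2p(G)-2=v\cdot v+K\cdot v$.
\end{proof}

Let $H$ be a connected induced subgraph, and put $v_H=\sum_{i\in H}v_i$. The lemma, applied to $H$ with all multiplicities equal to $1$, gives
\begin{equation}\label{reduced}
p(v_H)=b_1(H).
\end{equation}

\section{Bounding the genus with multiplicities}

We first treat nef configurations, and then reduce the general case to that one.

\subsection{The nef case}

\begin{definition}
A configuration is \emph{admissible} if all $w_i\ge0$, and either $v\cdot v>0$ or $\mu=1$.
\end{definition}

\subsubsection{Splitting into two parts}

\begin{lemma}\label{connected}
If $G$ is admissible and $v=x+y$ with $x,y$ effective, then $x\cdot y\ge1$.
\end{lemma}

\begin{proof}
Write $x=\sum t_im_iv_i$ with $0\le t_i\le1$. From $m_is_i=w_i-r_i$ we get
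\[
x\cdot x=\sum_i m_iw_it_i^2-\sum_{i<j}a_{ij}m_im_j(t_i-t_j)^2.
\]
Therefore
\[
x\cdot y=x\cdot v-x\cdot x=\sum_i m_iw_it_i(1-t_i)+\sum_{i<j}a_{ij}m_im_j(t_i-t_j)^2,
\]
and every term on the right is non-negative. Suppose they all vanish. As $G$ is connected, the $t_i$ have a common value $t$, and $0<t<1$ because $x,y\neq0$. Hence all $w_i=0$, so $v\cdot v=0$. Each $tm_i$ is an integer, so $t\mu$ is one too, and $\mu>1$. This contradicts admissibility.
\end{proof}

\subsubsection{Splitting into many parts}

\begin{lemma}\label{superadditive}
If $G$ is admissible and $v=x_1+\dots+x_q$ with each $x_a$ effective, then $p(G)\ge\sum_a p(x_a)$.
\end{lemma}

\begin{proof}
We use induction on $q$, the case $q=1$ being trivial. For $q\ge2$, Lemma \ref{connected} gives $x_1\cdot(x_2+\dots+x_q)\ge1$. So $x_1\cdot x_a\ge1$ for some $a\geq 2$, and then $p(x_1+x_a)\ge p(x_1)+p(x_a)$ by \eqref{sum}. Replace $x_1$ and $x_a$ by their sum and apply the inductive hypothesis.
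\end{proof}

\begin{prop}\label{layers}
An admissible configuration has $p(G)\ge\beta(G)$.
\end{prop}

\begin{proof}
The vertex $i$ lies in $G_k$ for exactly $m_i$ values of $k$. Hence $v=\sum_k\sum_H v_H$, where $H$ runs over the connected components of $G_k$. Apply Lemma \ref{superadditive} and \eqref{reduced}.
\end{proof}

Together with \eqref{split}, this proves the first bullet of Theorem \ref{nef}.

\subsection{Completing a weighted graph}

\subsubsection{Chains}
Let $i$ be a vertex of a weighted graph and $c$ an integer. Put $n_0=m_i$, and let $n_1\in[0,n_0)$ be congruent to $c$ modulo $n_0$. As long as $n_j>0$, let $n_{j+1}\in[0,n_j)$ be congruent to $-n_{j-1}$ modulo $n_j$. The sequence stops with $n_{l+1}=0$ for some $l\ge0$. To \emph{attach the chain of residue $c$ at $i$} is to add a path, starting from $i$, with $l$ new vertices of multiplicities $n_1,\dots,n_l$.

\begin{lemma}\label{chain}
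We have $n_l=\gcd(m_i,c)$, and attaching the chain has these effects.
\begin{itemize}
\item Each new vertex $j$ is balanced, with $r_j/m_j\ge2$.
\item The number $r_i$ increases by $n_1\equiv c\pmod{m_i}$. At the other old vertices $r_j$ is unchanged.
\item The sum $\sum_j m_j(d_j-2)$ increases by $m_i-\gcd(m_i,c)$.
\item The number $\beta$ is unchanged.
\end{itemize}
\end{lemma}

\begin{proof}
The number $\gcd(n_j,n_{j+1})$ does not depend on $j$, which gives the value of $n_l$. For $1\le j\le l$, the sum $n_{j-1}+n_{j+1}$ is a multiple of $n_j$ and exceeds $n_j$. This is the first bullet, and the second is clear. If $l\ge1$, then $d_i$ rises by one, the last new vertex is a leaf, and the other new vertices have valence two. So the sum increases by $m_i-n_l$, which is also correct for $l=0$. Finally, no new edge lies on a cycle.
\end{proof}

\subsubsection{The invariant $\rho$}

\begin{definition}
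For a weighted graph $G$, define $\rho(G)$ by
\begin{equation}\label{rho}
2\rho(G)-2\mu=\sum_i m_i(d_i-2)+\sum_i\big(m_i-\gcd(m_i,r_i)\big).
\end{equation}
\end{definition}

\begin{prop}\label{rhobound}
For every weighted graph, $\rho(G)$ is an integer multiple of $\mu$, and $\rho(G)\ge\beta(G)$.
\end{prop}

\begin{proof}
Dividing all multiplicities by $\mu$ divides both $\rho$ and $\beta$ by $\mu$. So we may assume that $\mu=1$.

At each vertex $i$ of $G$ attach the chain of residue $-r_i$. By Lemma \ref{chain}, all vertices of the resulting graph $\widehat G$ are balanced. Make $\widehat G$ a configuration by setting $s_j=-r_j/m_j$, with $r_j$ computed in $\widehat G$. Then every $w_j$ vanishes, and the multiplicities are still coprime, so $\widehat G$ is admissible. By Lemmas \ref{euler} and \ref{chain}, $2p(\widehat G)-2$ is the right side of \eqref{rho}. Hence $\rho(G)$ is the integer $p(\widehat G)$, and Proposition \ref{layers} gives
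\[
\rho(G)=p(\widehat G)\ge\beta(\widehat G)=\beta(G).\qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{threshold}}

\subsubsection{Theorem \ref{main}}
In view of Proposition \ref{rhobound}, Theorem \ref{main} follows from the next identity.

\begin{theorem}\label{formula}
For every connected subvariety,
\[
g_J(e)=1-\mu+\sum_i\big(m_ig_i+\delta(m_i,w_i)\big)+\rho(G).
\]
\end{theorem}

\begin{proof}
Since $w_i\equiv r_i\pmod{m_i}$, the definition of $\delta$ can be written as
\[
(m_i-1)w_i=2\delta(m_i,w_i)+m_i-\gcd(m_i,r_i).
\]
Insert this in Lemma \ref{euler} and use \eqref{rho}. The result is
\[
2p(G)-2=2\sum_i\delta(m_i,w_i)+2\rho(G)-2\mu,
\]
and \eqref{split} finishes the proof.
\end{proof}

For instance, $\rho(G)=0$ when $G$ is a single vertex or a single edge. So \eqref{mainbound} is an equality for two lines of multiplicities $a$ and $b$ in $\mathbb{CP}^2$. There $g_J(e)=\binom{a+b-1}{2}$, while the right sides of \eqref{weak} and \eqref{strong} are zero.

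\subsubsection{Theorem \ref{threshold}}

\begin{proof}[Proof of Theorem \ref{threshold}]
Put $\theta_i=(m_i-1)g_i+\delta(m_i,w_i)$, so that
\begin{equation}\label{theta}
2\theta_i=(m_i-1)(w_i+2g_i-1)+\gcd(m_i,w_i)-1.
\end{equation}
If $g_i=0$, then $w_i\ge0$ and $\theta_i=\delta(m_i,w_i)\ge0$. If $g_i\ge1$, then $w_i\ge1-2g_i$, and $\theta_i\ge0$ by \eqref{theta}. Since $G_k=G$ for $k\le\mu$, we have $\beta(G)\ge\mu\,b_1(G)$. Theorem \ref{main} therefore gives
\[
g_J(e)-t(\Theta)-b_1(G)\ \ge\ \sum_i\theta_i+(\mu-1)\big(b_1(G)-1\big).
\]
The right side is non-negative if $\mu=1$ or $b_1(G)\ge1$.

Suppose that $\mu>1$ and $b_1(G)=0$. If all $g_i=0$, the assertion is just the hypothesis $g_J(e)\ge0$. Otherwise choose $i$ with $g_i\ge1$. The class $e$ is not primitive, so $w_i+2g_i-1\ge1$. Both $m_i$ and $w_i$ are divisible by $\mu$. Hence \eqref{theta} gives $2\theta_i\ge(m_i-1)+(\mu-1)\ge2(\mu-1)$, and the right side is again non-negative.
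\end{proof}

\subsection{Optimality}

\subsubsection{The thresholds}

\begin{example}\label{sharp}
Each subvariety below lies on a projective surface and has $0\le g_J(e)<t(\Theta)$. In each case the hypothesis of Theorem \ref{threshold} fails for exactly one curve, and by exactly one.

(1) Let $\Sigma$ be a curve of genus $g\ge1$. Blow up a point of $\Sigma\times\{pt\}$ in $\Sigma\times\mathbb{CP}^1$, with proper transform $C$ and exceptional curve $E$. For $\Theta=\{(C,1),(E,2)\}$ we have $e\cdot e_C=1$, $e\cdot e_E=-1$ and $g_J(e)=g-1$.

(2) Take a ruled surface over $\Sigma$ with a section $C$ of self-intersection $-1$, and a fibre $F$. For $\Theta=\{(C,2g+1),(F,1)\}$ we have $e\cdot e_C=-2g$ and $e\cdot e_F=2g+1$. So $e$ is primitive, and $g_J(e)=0$.

(3) On the same surface, with $g\ge2$, take $\Theta=\{(C,2g-1)\}$. Then $e$ is not primitive, $e\cdot e_C=1-2g$ and $g_J(e)=1$.

For $g=1$, a non-primitive class cannot have $e\cdot e_C=-1$. The next value, $-2$, already gives a counterexample \cite[Example 3.3]{LZ}.
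\end{example}

\subsubsection{The main inequality}

\begin{theorem}\label{optimal}
Let $(m_i,g_i,w_i)$, $1\le i\le n$, be triples of integers with $m_i\ge1$ and $g_i\ge0$, where $n\geq 1$. Let $\beta_1\ge\beta_2\ge\cdots$ be non-negative integers, almost all zero. Then some closed almost complex $4$-manifold contains a connected subvariety with $\mu=1$ such that:
\begin{itemize}
\item for $i\le n$, the component $C_i$ has multiplicity $m_i$, genus $g_i$ and $e\cdot e_i=w_i$;
\item the other components are smooth rational curves orthogonal to $e$;
\item $b_1(G_k)=\beta_k$ for all $k$, and \eqref{mainbound} is an equality.
\end{itemize}
The manifold can be taken to be a projective surface if all $w_i=0$, and also if $n=1$ and all $\beta_k=0$.
\end{theorem}

\begin{proof}
\emph{The configuration.} Define a weighted tree $T(m,w)$ as follows. Start from a root of multiplicity $m$, and attach the chain of residue $w$. Let $U$ be its last vertex, or the root if the chain is empty. It has multiplicity $c=\gcd(m,w)$. At $U$ attach the chains of residues $1$ and $-1$.

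By Lemma \ref{chain}, the tree has a vertex of multiplicity $1$, the root has $r\equiv w\pmod m$, and the other vertices are balanced. The right side of \eqref{rho} equals
\[
\big(-2m+(m-c)+2(c-1)\big)+(m-c)=-2.
\]

Choose positive integers $k_1,\dots,k_q$ such that exactly $\beta_k$ of them are at least $k$, for every $k$. For each $a$, join the root of $T(k_a,0)$ by two edges to a new vertex of multiplicity $k_a$. All vertices of this piece are balanced, and the right side of \eqref{rho} becomes $2k_a-2$.

Now connect these $q$ pieces and the $n$ trees $T(m_i,w_i)$ by $n+q-1$ edges between vertices of multiplicity $1$. Each such edge adds $2$ to the right side of \eqref{rho}. The resulting graph $G$ has $\mu=1$, $b_1(G_k)=\beta_k$, and $\rho(G)=\sum k_a=\beta(G)$.

Give the root of $T(m_i,w_i)$ genus $g_i$ and self-intersection $(w_i-r_i)/m_i$. Give every other vertex $j$ genus $0$ and self-intersection $-r_j/m_j$. By Theorem \ref{formula}, any subvariety with smooth components realizing these data has the required properties.

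\emph{Almost complex realization.} Plumb holomorphic disc bundles of the given degrees, over curves of the given genera, according to $G$. Let $N$ be a compact connected neighbourhood of the curves with smooth boundary. The spin$^c$ structure of $N$ extends to the double of $N$, and the complex structure of $N$ corresponds to a nowhere zero section of the spinor bundle $S^+$ over $N$. The only obstruction to extending this section without zeros is the integer
\[
c_2(S^+)=\tfrac14(c_1^2-2\chi-3\sigma).
\]
A connected sum away from $N$ with the spin manifold $S^1\times S^3$ raises this integer by one, and a connected sum with $S^2\times S^2$ lowers it by one. After finitely many such sums the section extends. It then defines the desired almost complex structure.

\emph{Projective realization.} If all $w_i=0$, then every vertex is balanced. Winters' theorem \cite[Corollary 4.3]{W} says that such a weighted graph, with any prescribed genera, is the graph of a normal crossing fibre of a morphism from a smooth complex projective surface to a curve.

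If $n=1$ and all $\beta_k=0$, then $G=T(m_1,w_1)$. Every vertex $j$ other than the root has $-s_j\ge d_j$. Indeed, $-s_j\ge2$ by Lemma \ref{chain}. Valence three occurs only at $U$, when $c>1$, and there the two extra chains raise $-s_j$ by one.

Represent the root by a section, with the required self-intersection, of a ruled surface over a curve of genus $g_1$. Represent its neighbours by distinct fibres. Moving outwards, represent each further vertex by the exceptional curve over a general point of the curve of its parent. The curve of a vertex $j$ other than the root now has self-intersection at least $-d_j$. Blowing up further general points on it lowers this to $s_j$.
\end{proof}

\section{Equality and rational curves}

By \eqref{split}, equality in \eqref{strong} means that $p(G)=0$. An admissible configuration with $p(G)=0$ is a tree, by Proposition \ref{layers}. We now find all of them.

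\subsection{Combinatorial blow-ups}

The following moves are those of \cite[Definition 4.20]{LZ}, except that we disregard genera.

\begin{definition}\label{blowup}
To \emph{blow up a vertex} $i$, attach to it a leaf of multiplicity $m_i$ and self-intersection $-1$, and lower $s_i$ by one. To \emph{blow up an edge} between $i$ and $j$, subdivide it by a vertex of multiplicity $m_i+m_j$ and self-intersection $-1$, and lower $s_i$ and $s_j$ by one. A vertex $u$ is \emph{exceptional} if $s_u=-1$ and $w_u=0$.
\end{definition}

The vertex created by a blow-up is exceptional. The old numbers $w_i$ and $\mu$ are unchanged. So are $v\cdot v$ and, by Lemma \ref{euler}, $p(G)$.

\begin{lemma}\label{blowdown}
Let $G$ be admissible with $p(G)=0$, and let $u$ be an exceptional vertex. Then $G$ is a blow-up, with new vertex $u$, of an admissible configuration $G'$ with $p(G')=0$.
\end{lemma}

\begin{proof}
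We know that $G$ is a tree and that $r_u=m_u$. Let $G'$ be the configuration on the vertices $i\ne u$ which has the same multiplicities, and whose intersection numbers are those of the elements
\begin{equation}\label{transform}
v_i'=v_i+a_{iu}v_u.
\end{equation}
Thus $v_i'\cdot v_j'=v_i\cdot v_j+a_{iu}a_{ju}$, and the neighbours of $u$ become pairwise adjacent. In particular $G'$ is connected.

Since $m_u=r_u$, we have $\sum m_iv_i'=v$, and $\mu$ is unchanged. The $w_i$ are unchanged because $w_u=0$. So $G'$ is admissible. The valence of each neighbour of $u$ changes by $d_u-2$, so $\sum m_i(d_i-2)$ changes by $(r_u-m_u)(d_u-2)=0$. By Lemma \ref{euler}, $p(G')=0$.

Hence $G'$ is a tree too, and this forces $d_u\le2$. The cases $d_u=1$ and $d_u=2$ are the two kinds of blow-up.
\end{proof}

\subsection{Configurations with $p(G)=0$}

\subsubsection{When no multiple vertex is exceptional}

\begin{lemma}\label{minimal}
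Let $G$ be admissible with $p(G)=0$, and suppose that no multiple vertex is exceptional. Then $G$ is a double line or a toothed tree.
\end{lemma}

\begin{proof}
We use induction on the number of vertices. For one vertex, Lemma \ref{euler} gives $2p(G)=(m_1-1)(m_1s_1-2)$. So either $m_1=1$, or $m_1=2$ and $s_1=1$.

Suppose there are at least two vertices. Since
\[
\sum_i m_i(w_i-s_i-2)=v\cdot v+K\cdot v=-2,
\]
some vertex $i$ has $w_i\le s_i+1$. Equivalently,
\[
(m_i-1)s_i+r_i\le1.
\]
As $w_i\ge0$, we have $s_i\ge-1$. If $s_i=-1$, then $i$ is exceptional, and so $m_i=1$. In every case $(m_i-1)s_i\ge0$. Since $r_i\ge1$, it follows that $r_i=1$ and $(m_i-1)s_i=0$. Thus $i$ is a leaf whose neighbour $j$ has multiplicity $1$. If $i$ is multiple, then $s_i=0$ and $w_i=1$.

Delete $i$ and raise $s_j$ by $m_i$. In the new configuration $G'$ the remaining numbers $w_k$ are as before, and $\mu=1$. So $G'$ is admissible, and none of its multiple vertices is exceptional. By Lemma \ref{euler},
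\[
2p(G)-2p(G')=1-m_i+(m_i-1)w_i=0.
\]
By induction $G'$ is a toothed tree, since it has a vertex of multiplicity $1$. Restoring $i$ affects no multiple vertex of $G'$, so $G$ is a toothed tree.
\end{proof}

\subsubsection{Theorem \ref{equality}}

\begin{proof}[Proof of Theorem \ref{equality}]
A double line has $p=0$. For a toothed tree, Lemma \ref{euler} reads
\[
2p-2=\sum_i(d_i-2)+\sum_i(m_i-1)(d_i+w_i-2)=-2,
\]
because each multiple vertex has $d_i=w_i=1$. Blow-ups preserve $p$, so the stated condition is sufficient.

Conversely, let $p(G)=0$. Apply Lemma \ref{blowdown} until no exceptional vertex is left. By Lemma \ref{minimal}, the resulting configuration $G_0$ is a double line or a toothed tree.

Assume now that $b^+(M)=1$ and that $G_0$ is a toothed tree. By \eqref{transform}, its vertices are represented by classes in $H_2(M;\mathbb Z)$ with the correct intersection numbers. A leaf of multiplicity $1$ with a neighbour of multiplicity $1$ has $w=s+1\ge0$. It is not exceptional, so it has $s\ge0$.

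If $G_0$ has one vertex, it is a comb. If it has two and one of them is multiple, it is again a comb. If it has two vertices of multiplicity $1$, then $s_1,s_2\ge0$. Also $s_1s_2\le1$, as otherwise their classes would span a positive definite plane. So $G_0$ is a comb or a line pair.

Suppose that $G_0$ has at least three vertices. Then every leaf has a neighbour of multiplicity $1$, and therefore has $s\ge0$. The classes of two distinct leaves are orthogonal. They are nonzero in $H_2(M;\mathbb R)$, since each pairs non-trivially with a neighbour. In a form with $b^+=1$, two nonzero orthogonal classes of non-negative square are proportional and have square zero. Hence all leaves have $s=0$ and share the same neighbour. So $G_0$ is a comb.
\end{proof}

\subsubsection{Theorem \ref{nef}}

\begin{proof}[Proof of the second bullet of Theorem \ref{nef}]
Here all $w_i=0$. Dividing the multiplicities by $\mu$ gives an admissible configuration $G'$. By Lemma \ref{euler},
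\[
p(G)=1-\mu+\mu\,p(G').
\]
As $p(G')$ is a non-negative integer and $\mu>1$, the bound \eqref{strong} fails exactly when $p(G')=0$.

In that case, Lemmas \ref{blowdown} and \ref{minimal} reduce $G'$ to a double line or a toothed tree, with all $w_i=0$ and without exceptional vertices. A multiple vertex would have $w_i>0$, so all multiplicities are $1$. A leaf would then be exceptional. So only one vertex remains, and $G$ is an iterated blow-up of a single vertex.

Conversely, if $G$ is an iterated blow-up of one vertex, that vertex has multiplicity $\mu$ and $w=0$. Then $p(G)=1-\mu<0$.
\end{proof}

\subsection{Genus zero and tamed $J$}

\begin{proof}[Proof of Corollary \ref{rational}]
Let $\Theta$ be a connected subvariety in the class $e$. If $e\cdot e=0$, then all $w_i=0$, and Theorem \ref{formula} with Proposition \ref{rhobound} gives $g_J(e)\equiv1\pmod\mu$. This forces $\mu=1$. So $G$ is admissible in any case. In \eqref{split} all terms on the right are non-negative and their sum is zero. Hence $p(G)=0$, and Theorem \ref{equality} applies.

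If $J$ is tamed, every subvariety in the class $e$ is connected \cite[Theorem 1.5]{LZ}. Moreover $b^+(M)=1$. Otherwise, by Taubes' theorem \cite{T2}, $K_J$ would be zero or dual to the class of a subvariety, and nefness would give $K_J\cdot e\ge0$. But $K_J\cdot e=-2-e\cdot e<0$.

Finally, double lines and line pairs occur in $\mathbb{CP}^2$. Every comb is realized by a section and some fibres of a Hirzebruch surface. The moves of Definition \ref{blowup} are realized by total transforms.
\end{proof}

\subsection{Remarks on the theorems}\label{remarks}

The closest earlier work is \cite{LZ}. The problem, the use of weighted graphs, and the blow-up moves all come from there. McDuff and Opshtein \cite{MO} adapted its arguments to curves relative to a divisor. Zhang \cite{Z} applied its results to moduli spaces, and gave examples of what can go wrong in classes that are not nef.

Several of our tools are classical in algebraic geometry. Lemma \ref{connected} is a combinatorial form of Zariski's lemma on fibres \cite{BHPV}, and of Ramanujam's lemma that an effective nef and big divisor is numerically connected \cite{R}. Arguments like that of Lemma \ref{superadditive} are familiar in the theory of connected and chain-connected divisors; see \cite{K}. For a fibre with coprime multiplicities, the bound $g_J(e)\ge\sum m_ig_i+b_1(G)$ goes back to Artin and Winters \cite{AW} and Lorenzini \cite[4.7]{L}. Thus \eqref{strong} should be regarded as known for such fibres and for nef and big divisors on projective surfaces.

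The chains of Lemma \ref{chain} are Hirzebruch--Jung strings. Completing a graph by them is a standard device in the theory of arithmetical graphs \cite{L}, and $\rho(G)$ is Lorenzini's linear rank of the completion when $\mu=1$. Lemma \ref{euler} is a formula of the type of A'Campo's \cite{A}. For a nef symplectic divisor with normal crossings, it computes the Euler characteristic of the smoothing constructed by Donaldson and Smith \cite[Proposition 2.11]{DS}, with every component taken to be a sphere. The search for a component with $w_i\le s_i+1$ in Lemma \ref{minimal} is the usual adjunction argument.

We do not know of an earlier appearance, even for projective surfaces, of the inequality \eqref{mainbound} for arbitrary classes, of the term $\sum_kb_1(G_k)$, or of the thresholds in Theorem \ref{threshold}.

Connectedness is no real restriction in Theorem \ref{main}. The quantity $g_J-1$ is additive over the connected components of a subvariety, so the theorem can be applied to each of them.

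Theorem \ref{optimal} does have a limitation. Outside the two projective cases, the structure $J$ that it produces need not be tamed, and this cannot be avoided. By Corollary \ref{rational}, when $J$ is tamed, a subvariety in a nef class of genus zero has at most one component with $e\cdot e_i\ge3$. So two copies of the triple $(1,0,3)$, with all $\beta_k=0$, have no tamed realization. We have not determined which lists of triples have one.

\end{document}
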